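\documentclass[a4paper,twoside]{article}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\SE}{\mathrm{SE}}
\newcommand{\Geo}{\mathcal{G}}
\newcommand{\Tor}{\mathcal{T}}
\newcommand{\Lin}{\mathcal{L}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\title{Cusps and cuspidality of generic 6R manipulators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle
\begin{abstract}
We prove that there is a nonempty open set of 6R manipulators which are not
cuspidal, and a nonempty open set of 6R manipulators which are cuspidal but have
no cusp. Both sets are obtained by perturbing a manipulator whose inverse
kinematic solutions correspond to the points where a circle leaves a solid torus.
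\end{abstract}

\section*{Introduction}

A 6R manipulator is an open chain of six revolute joints carrying an end
effector. This is the usual architecture of an industrial robot arm. A general
pose of the end effector is reached with at most sixteen postures, the solutions
of the inverse kinematic problem \cite{RR}. The manipulator is called
\emph{cuspidal} if it can move from one solution to another solution for the
same pose without meeting a singular configuration. We assume throughout that the
joints are unlimited, and we ignore collisions.

Cuspidality makes path planning difficult, because the postures can no longer be
labelled by the singularity-free regions which contain them. The phenomenon was
discovered in 1988 \cite{PCI,Bu}; see \cite{We,WC} for surveys. It is named after
the \emph{cusps}, the poses at which three solutions coalesce, around which a
nonsingular change of posture is possible \cite{EW95}. Positioning manipulators
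with three joints are well understood: a generic one is cuspidal if and only if
it has a cusp \cite{SSCCW}. For six joints, two basic questions have remained
open.

The first is whether a generic 6R manipulator can be noncuspidal. The known
noncuspidal designs rely on exact geometric constraints, such as concurrent or
parallel axes. Numerical searches for nonsingular changes of posture
\cite{SMMCW} have led to the view that a 6R manipulator chosen at random is
almost surely cuspidal; it is stated in this form in the introduction of
\cite{EW}, and a similar expectation appears in \cite[Section 5]{We}. If this
were true, arbitrarily small manufacturing errors would make every 6R manipulator
cuspidal. The second question is whether a cuspidal 6R manipulator must have a
cusp. It is listed as open in \cite[Section 2.3.1]{EW}, see also the conclusions
of \cite{WC,SSCCW}. For parallel robots a cusp is known not to be necessary
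\cite{CCW}.

We settle both questions. There is a nonempty open set of 6R manipulators which
are noncuspidal (Theorem \ref{ThNon}), so a random manipulator is not almost
surely cuspidal. There is also a nonempty open set of cuspidal 6R manipulators
without any cusp (Theorem \ref{ThCusp}). For some of these, the posture changes
along a closed path which never meets the image of the singularity locus
(Theorem \ref{ThMono}). The proofs rest on a manipulator whose third, fourth and
fifth axes form a spherical wrist. Its inverse kinematics decouples, as in
Pieper's work \cite{Pi}, and amounts to intersecting a circle with a torus. We
choose the twist angles of the wrist so that the circle is forced to cross the
torus transversally. The only singularities left are then the two folds of the
wrist, and folds persist under perturbation.

The position of the wrist in the chain is essential. For the classical
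manipulators, whose wrist is at the end, we prove that almost every small
perturbation is cuspidal (Theorem \ref{ThWrist}). So the prevailing view is
correct near the usual designs, although it is false in general.

In Section \ref{Sec1} we fix the notation and study the stability of manipulators
whose singularities are folds. Section \ref{Sec2} introduces our family of
manipulators. We show in Section \ref{Sec3} that they are stably noncuspidal when
the last link is short, and in Section \ref{Sec4} that they are stably cuspidal
when it is long. Section \ref{Sec5} deals with the classical manipulators. We end
with two questions.

\section{The singularity locus of a 6R manipulator, and the question of its
cuspidality}\label{Sec1}

\subsection{The kinematic map}

We denote by $X(\alpha)$ and $Z(\theta)$ the rotations about the $x$-axis and the
$z$-axis, and by $T_x(a)$ and $T_z(d)$ the translations along these axes. The
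\emph{geometry} of a 6R manipulator is a point $G=(G_1,\ldots,G_5)$ of
$\Geo=\SE(3)^5$, and its \emph{kinematic map} is
\begin{equation}
f_G:\TT^6\to\SE(3),\qquad
f_G(\theta)=Z(\theta_1)\,G_1\,Z(\theta_2)\,G_2\cdots G_5\,Z(\theta_6)\;,
\end{equation}
where $\TT=\R/2\pi\mathbb Z$. In terms of Denavit-Hartenberg parameters,
\begin{equation}\label{DH}
G_i=T_z(d_i)\,T_x(a_i)\,X(\alpha_i)\;.
\end{equation}
Since (\ref{DH}) is continuous, an open set of geometries gives an open set of
Denavit-Hartenberg parameters.

Let $F_0$ be the fixed frame and $F_i=F_{i-1}Z(\theta_i)G_i$. The $i$-th joint
axis is the $z$-axis of $F_{i-1}$. We denote by $u_i$ its unit direction vector
and by $S_i\in\R^6$ its Pl\"ucker coordinates (direction and moment). The $S_i$
are the columns of the Jacobian matrix of $f_G$, and we set
\begin{equation}
\Delta_G(\theta)=\det(S_1,\ldots,S_6)\;.
\end{equation}
This determinant does not depend on the point at which the moments are taken.
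The \emph{singularity locus} is $\{\Delta_G=0\}$, and the connected components
of its complement are the \emph{aspects}. The manipulator is cuspidal if $f_G$ is
not injective on some aspect. A pose is \emph{regular} if it is not the image of
a singular configuration.

\subsection{Folds}

Consider a smooth map between manifolds of the same dimension $n$. A singular
point is a \emph{fold} if the Jacobian determinant has a nonzero derivative along
some vector in the kernel of the differential. The differential then has rank
$n-1$. We shall use Whitney's normal form \cite[Chapter III, Section 4]{GG}:
near a fold, there are local coordinates in the source and in the target in which
the map is
\begin{equation}\label{Whit}
(x_1,x_2,\ldots,x_n)\longmapsto(x_1^2,x_2,\ldots,x_n)\;.
\end{equation}

We say that a manipulator \emph{has only folds} if every singular point of $f_G$
is a fold. By (\ref{Whit}), every configuration is then a solution of
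multiplicity at most two, so there is no cusp. Such a manipulator is also generic
in the sense of Pai and Leu \cite{PL}, since its Jacobian matrix has rank at
least five and $0$ is a regular value of $\Delta_G$.

\subsection{Stability under a change of geometry}

\begin{proposition}\label{Stab}
Assume that the manipulator $G^0$ has only folds. For every $G$ sufficiently
close to $G^0$, the following holds.
\begin{enumerate}
\item The manipulator $G$ has only folds, and it has as many aspects as $G^0$.
\item If $f_{G^0}$ is injective on each of the closed sets
$\{\Delta_{G^0}\geq0\}$ and $\{\Delta_{G^0}\leq0\}$, then $f_G$ is injective on
each of $\{\Delta_G\geq0\}$ and $\{\Delta_G\leq0\}$.
\item If $G^0$ is cuspidal, so is $G$.
\end{enumerate}
\end{proposition}

\noindent\textit{Proof.}
1. A configuration $\theta$ is a singular point other than a fold if and only if
there is a unit vector $\omega\in\R^6$ with $\sum\omega_iS_i=0$ and
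$d\Delta_G(\omega)=0$. (If the rank is at most four, all cofactors vanish and
$d\Delta_G=0$.) This is a closed condition on $(G,\theta,\omega)$, and
$(\theta,\omega)$ ranges over a compact set. Hence having only folds is an open
condition on $G$. Since $0$ is a regular value of $\Delta_{G^0}$ on the compact
manifold $\TT^6$, the hypersurface $\{\Delta_G=0\}$ is ambient isotopic to
$\{\Delta_{G^0}=0\}$ for $G$ close to $G^0$.

2. Consider the map $\mathcal F(G,\theta)=(G,f_G(\theta))$. Its Jacobian
determinant is $\Delta_G(\theta)$, up to a nonvanishing factor, and the kernel of
its differential is that of $df_G$. So, at each point $(G^0,\theta)$, the map
$\mathcal F$ is a local diffeomorphism or has a fold. In the second case the set
$\{\Delta\geq0\}$ is, in the coordinates of (\ref{Whit}), one of the half-spaces
$\{\pm x_1\geq0\}$. In both cases $\mathcal F$ is injective on the intersection
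of $\{\Delta\geq0\}$ with a neighbourhood of $(G^0,\theta)$.

Suppose that there are geometries $G^k\to G^0$ and configurations
$\theta^k\neq\eta^k$ in $\{\Delta_{G^k}\geq0\}$ with
$f_{G^k}(\theta^k)=f_{G^k}(\eta^k)$. We may assume that $\theta^k\to\theta$ and
$\eta^k\to\eta$. The two limits belong to $\{\Delta_{G^0}\geq0\}$ and have the
same image by $f_{G^0}$, so $\theta=\eta$. This contradicts the local injectivity
of $\mathcal F$. The argument for $\{\Delta\leq0\}$ is the same.

3. Take two solutions for the same pose in one aspect of $G^0$, and a connected
open set $U$ containing both, whose closure lies in this aspect. For $G$ close to
$G^0$, $\Delta_G$ does not vanish on $U$. By the implicit function theorem, the
pose still has two distinct solutions in $U$.\quad$\square$

\section{A manipulator with a narrow wrist in the middle}\label{Sec2}

\subsection{The torus and the circle}

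We fix lengths $R,r,\ell$ and angles $\beta,\gamma$ such that
\begin{equation}\label{Hyp}
0<r<R,\qquad \ell>0,\qquad 0<\gamma<\beta,\qquad \beta+\gamma<\pi/2\;.
\end{equation}
We denote by $M(R,r,\ell,\beta,\gamma)$ the manipulator with the following
Denavit-Har\-ten\-berg parameters, and by $f$ its kinematic map.
$$\begin{array}{c|ccccc}
i&1&2&3&4&5\\ \hline
d_i&0&0&r&0&0\\
a_i&R&0&0&0&\ell\\
\alpha_i&\pi/2&\pi/2&\beta&\gamma&\pi/2
\end{array}$$
We have $f(\theta)=H(\theta_1,\theta_2)\,K(\theta_3,\theta_4,\theta_5)\,
E(\theta_6)$, where
\begin{equation}\label{HKE}
\begin{aligned}
H(\theta_1,\theta_2)&=Z(\theta_1)\,T_x(R)\,X(\pi/2)\,Z(\theta_2)\,X(\pi/2)\,T_z(r)\;,\\
K(\theta_3,\theta_4,\theta_5)&=Z(\theta_3)\,X(\beta)\,Z(\theta_4)\,X(\gamma)\,Z(\theta_5)\;,\\
E(t)&=T_x(\ell)\,X(\pi/2)\,Z(t)\;.
\end{aligned}
\end{equation}

Set $e=(\cos\theta_1,\sin\theta_1,0)$. The origin $p$ of the frame $H$ and its
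third basis vector $n$ are
\begin{equation}\label{pn}
p=R\,e+r\,n,\qquad n=\sin\theta_2\;e-\cos\theta_2\;e_z\;.
\end{equation}
So $(\theta_1,\theta_2)\mapsto p$ is a diffeomorphism onto the torus of
revolution $\Tor$ with radii $R$ and $r$, and $n$ is the outward unit normal of
$\Tor$ at $p$. The axes $3$, $4$ and $5$ meet at $p$, and $u_3=n$.

For a pose $g\in\SE(3)$, the frame $g\,E(t)^{-1}$ has origin
\begin{equation}
C_g(t)=g\cdot(-\ell\cos t,\ \ell\sin t,\ 0)\;,
\end{equation}
and its third basis vector is $\tau_g(t)=C_g'(t)/\ell$. Thus $C_g$ is an oriented
circle of radius $\ell$ with unit tangent $\tau_g$. Every oriented circle of
radius $\ell$ is of this form. If $g=f(\theta)$, then $p=C_g(\theta_6)$ and
$u_5=\tau_g(\theta_6)$.

In the frame $F_3$ we have $u_3=(0,\sin\beta,\cos\beta)$, $u_4=(0,0,1)$ and
$u_5=(\sin\gamma\sin\theta_4,-\sin\gamma\cos\theta_4,\cos\gamma)$. Writing
$[\,\cdot,\cdot,\cdot\,]$ for the mixed product, we obtain
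\begin{equation}\label{wrist}
\begin{aligned}
{}[u_3,u_4,u_5]&=\sin\beta\sin\gamma\sin\theta_4\;,\\
u_3\cdot u_5&=c(\theta_4):=\cos\beta\cos\gamma-\sin\beta\sin\gamma\cos\theta_4\;.
\end{aligned}
\end{equation}
The even function $c$ increases strictly on $[0,\pi]$ from $\cos(\beta+\gamma)$
to $\cos(\beta-\gamma)$. By (\ref{Hyp}), $0<c(\theta_4)<1$ for all $\theta_4$.

\subsection{Equation of the singularity locus}

\begin{proposition}\label{Det}
The Jacobian determinant of $M(R,r,\ell,\beta,\gamma)$ is, up to a constant sign,
\begin{equation}\label{det}
\Delta=\ell\,r\sin\beta\sin\gamma\;(R+r\sin\theta_2)\;c(\theta_4)\;\sin\theta_4\;.
\end{equation}
This manipulator has only folds. It has two aspects,
$A_+=\{\sin\theta_4>0\}$ and $A_-=\{\sin\theta_4<0\}$.
\end{proposition}

\noindent\textit{Proof.}
We take the moments at $p$. The moment $v_i$ of the $i$-th axis is then the
velocity of $p$ in the unit rotation about this axis. We have $v_3=v_4=v_5=0$,
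hence $\Delta=\pm[u_3,u_4,u_5]\,[v_1,v_2,v_6]$. The vectors $v_1$ and $v_2$ are
the partial derivatives of (\ref{pn}), so
$v_1\times v_2=\pm r(R+r\sin\theta_2)\,n$. The point $p$ lies on the circle
$C_{f(\theta)}$, whose axis is the sixth joint axis, so $v_6=\pm\ell\,u_5$.
Formula (\ref{det}) follows from (\ref{wrist}). Its only factor which can vanish
is $\sin\theta_4$, and this gives the aspects.

When $\sin\theta_4=0$, the three concurrent axes are coplanar, and there is a
nontrivial relation $\omega_3S_3+\omega_4S_4+\omega_5S_5=0$. We have
$\omega_4\neq0$, because $u_3$ and $u_5$ are linearly independent. The derivative
of $\Delta$ along the kernel vector $(0,0,\omega_3,\omega_4,\omega_5,0)$ is
$\omega_4\,\partial\Delta/\partial\theta_4\neq0$.\quad$\square$

\subsection{Inverse kinematics}

An \emph{exit} of the circle $C_g$ is a point $C_g(t)\in\Tor$ at which
$n\cdot\tau_g(t)>0$. Its \emph{angle} is the angle $\psi\in[0,\pi/2)$ between $n$
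and $\tau_g(t)$. We say that the exit is \emph{admissible} if
$\beta-\gamma\leq\psi\leq\beta+\gamma$.

\begin{proposition}\label{IK}
For every pose $g$, the map $\theta\mapsto p$ is a bijection from the solutions
of $f(\theta)=g$ in the closure $\overline{A_+}$ onto the admissible exits of
$C_g$. The same is true for $\overline{A_-}$. A solution is singular if and only
if the angle of the corresponding exit is $\beta\pm\gamma$.
\end{proposition}

\noindent\textit{Proof.}
By (\ref{HKE}), the equation $f(\theta)=g$ reads $K=H^{-1}gE(\theta_6)^{-1}$. The
right-hand side fixes the origin if and only if
$p(\theta_1,\theta_2)=C_g(\theta_6)$. So a point of $C_g\cap\Tor$ determines
$\theta_1,\theta_2,\theta_6$, and the right-hand side is then a rotation $K_0$
whose $(3,3)$ entry is $n\cdot\tau_g(\theta_6)$.

The $(3,3)$ entry of $K$ is $c(\theta_4)$. The equation
$c(\theta_4)=n\cdot\tau_g(\theta_6)$ has a solution if and only if the point is
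an admissible exit. It then has exactly one solution in $[0,\pi]$ and exactly one
in $[-\pi,0]$, and $\sin\theta_4=0$ if and only if $\psi=\beta\pm\gamma$. For
such a $\theta_4$, the rotations $K_0$ and $X(\beta)Z(\theta_4)X(\gamma)$ have
the same $(3,3)$ entry, which is different from $\pm1$. By the existence and
uniqueness of Euler angles, there is exactly one pair $(\theta_3,\theta_5)$ with
$K=K_0$.\quad$\square$

\subsection{A case study}\label{Case}

We shall follow the manipulators
$$M_\ell=M(7,\,3,\,\ell,\,\pi/6,\,\pi/12)\;.$$
An exit is admissible for them if its angle is between $15^\circ$ and $45^\circ$.
They all have the same singularity locus and the same two aspects, and their
Jacobian determinants differ only by the constant factor $\ell$. We shall see
that $M_2$ is noncuspidal, whereas $M_5$ is cuspidal.

\section{An open set of noncuspidal manipulators}\label{Sec3}

\subsection{Two points of a circle on the torus}

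\begin{lemma}\label{Two}
Let $p_1,p_2$ be two distinct points of $\Tor$ which lie on an oriented circle of
radius $\ell$. Let $n_1,n_2$ be the outward unit normals of $\Tor$ and
$\tau_1,\tau_2$ the unit tangents of the circle at these points. Then
$$n_1\cdot\tau_1+n_2\cdot\tau_2\leq\frac{R\,\ell}{r\,(R-r)}\;.$$
\end{lemma}

\noindent\textit{Proof.}
Set $d=p_2-p_1$ and $L=|d|\leq2\ell$. The reflection in the perpendicular
bisector plane of $p_1$ and $p_2$ preserves the circle, exchanges the two points
and reverses the orientation. Its linear part
$\sigma(v)=v-2(v\cdot d)\,d/L^2$ therefore sends $\tau_2$ to $-\tau_1$, and
\begin{equation}\label{refl}
n_1\cdot\tau_1+n_2\cdot\tau_2=(n_1-\sigma(n_2))\cdot\tau_1\leq|n_1-\sigma(n_2)|\;.
\end{equation}
Let $(\varphi_i,t_i)$ be the values of $(\theta_1,\theta_2)$ at $p_i$, and set
$$s_i=\sin t_i,\qquad\rho_i=R+rs_i,\qquad\lambda=\sin\frac{t_1-t_2}{2},\qquad
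\mu=\sin\frac{\varphi_1-\varphi_2}{2}\;.$$
From (\ref{pn}) we get
\begin{equation}\label{four}
\begin{aligned}
L^2&=4(r^2\lambda^2+\rho_1\rho_2\mu^2),&\qquad
|n_1-n_2|^2&=4(\lambda^2+s_1s_2\mu^2),\\
n_1\cdot d&=-2(r\lambda^2+s_1\rho_2\mu^2),&\qquad
n_2\cdot d&=2(r\lambda^2+s_2\rho_1\mu^2)\;.
\end{aligned}
\end{equation}
We substitute these values in
$L^2|n_1-\sigma(n_2)|^2=L^2|n_1-n_2|^2+4(n_1\cdot d)(n_2\cdot d)$. The terms in
$\lambda^4$ and in $\mu^4$ cancel, and there remains
$$L^2|n_1-\sigma(n_2)|^2=16\lambda^2\mu^2(\rho_1-rs_1)(\rho_2-rs_2)
=16R^2\lambda^2\mu^2\;.$$
Since $\rho_i\geq R-r$, the first formula of (\ref{four}) gives
$L^2\geq8r(R-r)|\lambda\mu|$. Hence
$$|n_1-\sigma(n_2)|=\frac{4R|\lambda\mu|}{L}\leq\frac{RL}{2r(R-r)}
\leq\frac{R\,\ell}{r(R-r)}\;,$$
and we conclude with (\ref{refl}).\quad$\square$

\subsection{A short last link}

\begin{theorem}\label{ThNon}
Assume (\ref{Hyp}) and
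\begin{equation}\label{short}
R\,\ell<2r\,(R-r)\cos(\beta+\gamma)\;.
\end{equation}
Then every 6R manipulator whose geometry is sufficiently close to that of
$M(R,r,\ell,\beta,\gamma)$ is noncuspidal. It has only folds and exactly two
aspects, and every regular pose of its workspace has exactly one solution in each
aspect.
\end{theorem}

\noindent\textit{Proof.}
If a circle $C_g$ had two admissible exits, we would have
$n_1\cdot\tau_1+n_2\cdot\tau_2\geq2\cos(\beta+\gamma)$. This is excluded by Lemma
\ref{Two} and (\ref{short}). By Proposition \ref{IK}, $f$ is injective on
$\overline{A_+}$ and on $\overline{A_-}$, which are the two sets
$\{\pm\Delta\geq0\}$.

By Propositions \ref{Det} and \ref{Stab}, every nearby manipulator $G$ has only
folds and two aspects, and $f_G$ is injective on each of
$\{\pm\Delta_G\geq0\}$. In particular $G$ is noncuspidal. Finally, $f_G$ has
degree zero, because $\TT^6$ is compact while $\SE(3)$ is connected and
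noncompact. So a regular pose has as many solutions with $\Delta_G>0$ as with
$\Delta_G<0$.\quad$\square$

\begin{corollary}
The noncuspidal 6R manipulators contain a nonempty open subset of the space of
Denavit-Hartenberg parameters. They are not contained in any proper algebraic
subset, and they have positive probability for every distribution with a positive
density.
\end{corollary}

In particular, there are noncuspidal manipulators which have no parallel or
intersecting consecutive axes, and whose inverse kinematics has the general number
of sixteen complex solutions.

\subsection{The case study, continued}

For the manipulators $M_\ell$ of Section \ref{Case}, condition (\ref{short}) is
$7\ell<12\sqrt2$. It holds for $\ell=2$. So $M_2$ is noncuspidal, and it remains
so when all its lengths, offsets and twist angles are subject to small
independent errors.

\section{An open set of cuspidal manipulators without cusps}\label{Sec4}

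\subsection{A long last link}

\begin{theorem}\label{ThCusp}
Assume (\ref{Hyp}) and
\begin{equation}\label{long}
\ell^2+2\,\ell\,r\sin(\beta+\gamma)+r^2>R^2\;.
\end{equation}
Then every 6R manipulator whose geometry is sufficiently close to that of
$M(R,r,\ell,\beta,\gamma)$ is cuspidal and has only folds. In particular it has
no cusp.
\end{theorem}

\noindent\textit{Proof.}
By (\ref{long}), we can choose $\psi\in(\beta-\gamma,\beta+\gamma)$ such that the
number $k>0$ defined by
$$k^2=\ell^2+2\,\ell\,r\sin\psi+r^2$$
satisfies $k\geq R$. Let $C$ be the circle of radius $\ell$ in the plane $x=0$
with centre $(0,0,\sqrt{k^2-R^2})$, with either orientation. This plane cuts
$\Tor$ along two meridian circles of radius $r$, and it contains the normals of
$\Tor$ along them. Their centres $(0,\pm R,0)$ are at distance $k$ from the
centre of $C$. Since $|\ell-r|<k<\ell+r$, the circle $C$ crosses each meridian
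circle twice, once inwards and once outwards.

At a crossing point, let $m$ be the outward unit radial vector of $C$. The
difference of the two centres is $\ell m-rn$, so
$k^2=\ell^2+r^2-2\ell r\,m\cdot n$. Hence $m\cdot n=-\sin\psi$, and the unit
tangent $\tau$ of $C$ satisfies $\tau\cdot n=\pm\cos\psi$. Thus $C$ has two exits
of angle $\psi$. By Proposition \ref{IK}, a pose $g$ with $C_g=C$ has two
solutions in the aspect $A_+$, and $M(R,r,\ell,\beta,\gamma)$ is cuspidal. We
conclude with Propositions \ref{Det} and \ref{Stab}.\quad$\square$

\subsection{A change of posture through regular poses}

For a generic 3R manipulator, the path followed by the end effector during a
nonsingular change of posture always meets the image of the singularity locus
\cite[Theorem 2]{SSCCW}. In the language of \cite{We}, the solutions are
separated by the characteristic surfaces. Closed paths which permute the
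solutions and can be repeated indefinitely have been observed for some 6R
manipulators, see \cite[Section 2.1]{EW}. We show that they also occur when there
is no cusp.

\begin{theorem}\label{ThMono}
There is a nonempty open set of 6R manipulators which have only folds and two
aspects, and for which there is a closed path of regular poses with the following
property. Each pose of the path has exactly two solutions in each aspect, and
following the path once exchanges these two solutions.
\end{theorem}

\noindent\textit{Proof.}
We take $R=7$, $r=3$, $\ell=5$, and we shall choose $\beta$ and $\gamma$ later.
The polynomial
$$\Phi=(x^2+y^2+z^2+R^2-r^2)^2-4R^2(x^2+y^2)$$
is negative inside $\Tor$ and positive outside. For every pose $g$, the function
$\Phi\circ C_g$ is a trigonometric polynomial of degree at most two. Let $\Omega$
be the open set of poses for which it has four simple zeros. A pose belongs to
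$\Omega$ as soon as its circle passes through four points which are alternately
inside and outside $\Tor$. For $g\in\Omega$ the circle has exactly two exits, and
the exits form a two-sheeted covering of $\Omega$.

We describe a pose by a point $o$ and an orthonormal pair $(v,w)$ such that
$C_g(t)=o+5(\cos t\;v+\sin t\;w)$. Starting from $o=0$, $v=e_y$, $w=e_z$, we
perform the following five moves.
\begin{enumerate}
\item Move $o$ along the $x$-axis from $0$ to $7e_x$.
\item Turn $w$ by $\pi$ about $e_y$.
\item Move $o$ back to $0$.
\item Turn $v$ by $\pi$ about $e_z$.
\item Turn the pair $(v,w)=(-e_y,-e_z)$ by $\pi$ about $e_x$.
\end{enumerate}
This is a closed path. During the first four moves, the points $o\pm5v$ are in
the plane $z=0$, at a distance between $5$ and $\sqrt{74}$ from the origin. They
are therefore inside $\Tor$. The points $o\pm5w$ are outside $\Tor$. Indeed, they
have $|z|=5$ during moves 1, 3 and 4, and during move 2 they are in the half-plane
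$y=0$, $x>0$, at distance $5$ from $7e_x$. So the path stays in $\Omega$ during
these moves, with one exit in $0<t<\pi/2$ and the other in $\pi<t<3\pi/2$. The
first exit starts in the quadrant $y>0$, $z>0$ of the plane $x=0$. After move 4
it is in the opposite quadrant, and the oriented circle is back in its initial
position. Move 5 changes neither the oriented circle nor its exits. Hence the
closed path lies in $\Omega$ and exchanges the two exits.

The poses which have an exit of angle zero are the poses
$H(\theta_1,\theta_2)Z(\varphi)E(t)$. They form the image of $\TT^4$ by a smooth
map to the six-dimensional manifold $\SE(3)$. By transversality, a small
perturbation of our path in $\Omega$ avoids them, and it still exchanges the two
exits. Along the perturbed path, the angles of the exits stay in a compact
interval $[\psi_0,\psi_1]\subset(0,\pi/2)$. We choose $\beta$ and $\gamma$ such
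that
$$0<\beta-\gamma<\psi_0\leq\psi_1<\beta+\gamma<\pi/2\;.$$
By Propositions \ref{Det} and \ref{IK}, $M(7,3,5,\beta,\gamma)$ has the required
properties.

The map $\mathcal F(G,\theta)=(G,f_G(\theta))$ is proper, so it is a finite
covering over the open set of its regular values. This open set contains the
product of our path with a small ball of geometries. The number of solutions, the
sign of $\Delta_G$ on each of them and their permutation along the path are the
same for all geometries in this ball. We conclude with Proposition
\ref{Stab}.\quad$\square$

\subsection{End of the case study}

For $M_5$ we can take $\psi=30^\circ$ in the proof of Theorem \ref{ThCusp}. Then
$k^2=25+15+9=R^2$, so $C$ is centred at the origin. For one of its orientations,
the exits are the points $\pm(0,\,65/14,\,-15\sqrt3/14)$. The two corresponding
solutions in $A_+$ are, after rounding,
$$\begin{aligned}
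\theta&=(90^\circ,\ -51.8^\circ,\ 59.7^\circ,\ 103.2^\circ,\ 13.2^\circ,\ 0^\circ)\;,\\
\theta'&=(-90^\circ,\ 231.8^\circ,\ 239.7^\circ,\ 103.2^\circ,\ 13.2^\circ,\ 180^\circ)\;.
\end{aligned}$$
They have the same $\theta_4$. By (\ref{det}), the linear joint motion from
$\theta$ to $\theta'$ is a nonsingular change of posture.

The comparison of $M_2$ and $M_5$ shows that the singularity locus in joint space
does not determine cuspidality. Neither does the Jacobian determinant, known up to
a constant factor. In particular, a factorization of this determinant into three
terms, which is quoted in \cite[Section 2.3.1]{EW} as a criterion for a
manipulator to be noncuspidal, is not sufficient by itself.

\section{Perturbations of a manipulator with a wrist at the end}\label{Sec5}

In this section, ``almost every'' refers to the Haar measure on $\Geo$.

\subsection{Singular points of the singularity locus}

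Recall that the reciprocal product of two screws is
$(u,m)\circ(u',m')=u\cdot m'+u'\cdot m$. It is a nondegenerate symmetric bilinear
form of signature $(3,3)$. The oriented lines form the four-dimensional manifold
$\Lin$ of screws $S=(u,m)$ with $|u|=1$ and $S\circ S=0$. In the next proof we use
cofactors to relate the reciprocal screw to the differential of a Pl\"ucker
determinant, as is done in \cite{CM} for the Gough-Stewart platform.

\begin{lemma}\label{Smooth}
For almost every geometry $G$, the set of $\theta\in\TT^6$ at which $\Delta_G=0$
and $d\Delta_G=0$ has dimension at most two.
\end{lemma}

\noindent\textit{Proof.}
Let $D=\det(S_1,\ldots,S_6)$, viewed as a function on $\Lin^6$, and let $B$ be the
algebraic set where $D=0$ and $dD=0$. We first show that $B$ has codimension at
least four.

If the six lines have rank at most four, two of them belong to the span of the
other four. The reciprocal product does not vanish identically on a
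four-dimensional subspace. So the lines in a subspace of dimension at most four
form a set of dimension at most two, and this case has codimension at least four.

If the rank is five, there is a nontrivial relation $\sum\omega_iS_i=0$ and a
nonzero screw $W$ reciprocal to all the $S_i$, both unique up to a factor. The
matrix of cofactors has rank one, and with a suitable normalization
$$dD(\dot S_1,\ldots,\dot S_6)=\sum_{i=1}^6\omega_i\;W\circ\dot S_i\;.$$
The tangent space of $\Lin$ at $S_i$ spans, together with $S_i$, the hyperplane
reciprocal to $S_i$. Hence $dD=0$ implies that $W$ is proportional to $S_i$
whenever $\omega_i\neq0$. At least two of the $\omega_i$ are nonzero. So
$S_i=\pm S_j$ for some $i\neq j$, and this has codimension four.

Now let the base frame $F_0$ vary as well. For fixed $\theta$, the frames
$F_0,\ldots,F_5$ are arbitrary, so $(F_0,G,\theta)\mapsto(S_1,\ldots,S_6)$ is a
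submersion. The pull-back of $D$ is $\Delta_G(\theta)$, which does not depend on
$F_0$. Therefore the set $B'\subset\Geo\times\TT^6$ where $\Delta$ and its total
differential vanish has codimension at least four. It is semialgebraic, so its
fibre over almost every $G$ has dimension at most two. Outside $B'$, the set
$\{\Delta=0\}$ is a smooth hypersurface. By Sard's theorem, almost every $G$ is a
regular value of its projection to $\Geo$. For such a $G$, we have
$d\Delta_G\neq0$ at every zero of $\Delta_G$ outside the fibre of
$B'$.\quad$\square$

\subsection{The aspects merge}

A manipulator is \emph{wrist-partitioned} if its last three axes meet at one
point, the fifth axis being distinct from the fourth and from the sixth. The
position $P(q)\in\R^3$ of this point depends only on
$q=(\theta_1,\theta_2,\theta_3)$. We shall assume that the map $P$ has at least
one fold. For an anthropomorphic arm, the outstretched elbow is a fold, away from
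the shoulder singularity.

\begin{theorem}\label{ThWrist}
Let $G^0$ be a wrist-partitioned manipulator such that $P$ has a fold. Then almost
every geometry in some neighbourhood of $G^0$ is cuspidal.
\end{theorem}

\noindent\textit{Proof.}
We choose the origin of $\theta_5$ so that the last three axes are coplanar for
$\theta_5=0$. Taking the moments at the wrist centre, we obtain
$\Delta_{G^0}=\delta(q)\sin\theta_5$, where $\delta$ is a nonzero constant
multiple of the Jacobian determinant of $P$. Let $q^0$ be a fold of $P$. By
(\ref{Whit}), it has an open neighbourhood $N$ such that the two sets
$N_\pm=\{q\in N:\pm\delta(q)>0\}$ are connected, and there are points
$q_\pm\in N_\pm$ arbitrarily close to $q^0$ with $P(q_+)=P(q_-)$. For two signs
$\varepsilon,\eta$, we consider the connected open set of nonsingular
configurations
$$A_{\varepsilon\eta}=\{\theta:\ q\in N_\varepsilon,\ \eta\sin\theta_5>0\}\;.$$
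Fix an orientation of the end effector which is reached from $q^0$ with
$\sin\theta_5\neq0$. As in the proof of Proposition \ref{IK}, it is reached from
every $q$ close to $q^0$ with both signs of $\sin\theta_5$. Hence there is a pose
$g$ which has a solution in each of the four sets $A_{\varepsilon\eta}$.

Near the configuration $(q^0,0,0,0)$, we complete $x=\delta(q)$ and
$y=\sin\theta_5$ to local coordinates $(x,y,z)$, with $z\in\R^4$. Then
$\Delta_{G^0}=xy$. We work in a small box $|x|\leq2b$, $|y|\leq2b$, $z\in V$, on
which $q\in N$; here $V$ is a closed ball. We choose connected open sets
$U_{\varepsilon\eta}$, with closure in $A_{\varepsilon\eta}$, which contain a
solution for $g$ and the compact set $\{(\varepsilon b,\eta b)\}\times V$. For $G$
close to $G^0$, the function $\Delta_G$ does not vanish on $U_{\varepsilon\eta}$,
and $g$ still has a solution in $U_{\varepsilon\eta}$. Moreover $\Delta_G$ is
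$C^2$-close to $xy$ on the box. So, for each $z\in V$, the function
$\Delta_G(\cdot,\cdot,z)$ has a critical point $(x_G(z),y_G(z))$, which depends
smoothly on $z$ and is uniformly close to $(0,0)$.

If $\Delta_G$ vanished at all these critical points, they would form a
four-dimensional set on which $\Delta_G=0$ and $d\Delta_G=0$. By Lemma
\ref{Smooth}, for almost every $G$ there is therefore a $z$ for which the critical
value is nonzero. Suppose that it is positive. The function
$$t\longmapsto\Delta_G(x_G(z)+t,\ y_G(z)+t,\ z),\qquad|t|\leq b\;,$$
is convex and has its minimum at $t=0$, so it is positive. We obtain a
nonsingular segment which joins $U_{--}$ to $U_{++}$. If the critical value is
negative, the segment $t\mapsto(x_G(z)+t,\,y_G(z)-t,\,z)$ joins $U_{-+}$ to
$U_{+-}$ in the same way. In both cases $g$ has two solutions in one aspect of
$G$.\quad$\square$

\section*{Conclusion}

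A generic 6R manipulator need not be cuspidal, and a generic cuspidal 6R
manipulator need not have a cusp. Both behaviours occur in one family of
manipulators, which differ only by the length of the last link. In this family
the two sheets of the singularity locus are disjoint folds. For a
wrist-partitioned manipulator, on the contrary, the singularities of the arm and
of the wrist cross each other, and almost every perturbation opens a passage
between two aspects.

Our results leave two questions. The first is quantitative. The neighbourhoods in
Theorem \ref{ThNon} come from a compactness argument, and we have no estimate of
their size. An explicit tolerance on the Denavit-Hartenberg parameters would be
useful for design. It would also be interesting to know what happens in our
family when neither (\ref{short}) nor (\ref{long}) holds.

The second question concerns the whole interior of the set of noncuspidal 6R
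manipulators. Our examples have only folds and at most two real solutions. We do
not know whether every manipulator in this interior has only folds, nor how many
real solutions such a manipulator can have.

\end{document}
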